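\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ch}{\mathcal{H}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}

\title{Augmenting paths that use each color at most twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a matching in a graph. Aharoni, Berger, Chudnovsky and Zerbib conjectured that sets of disjoint augmenting paths, of total size more than $2|M|$, always yield an augmenting path that takes at most one edge from each set. We prove the half-integral form of this conjecture: total size more than $|M|$ yields an augmenting path that takes at most two edges from each set. The bound is sharp. More generally, the conjecture holds whenever every set containing more than one path is listed an even number of times. We deduce a bound on rainbow matchings in general graphs. The conjecture for arbitrary families is not settled here.
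\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite, and a \emph{family} may list the same member several times. A matching is \emph{rainbow} for a family of matchings if its edges can be taken from different members of the family. Following \cite{abcz}, we let $(a,b)\to c$ stand for the statement that in every graph, any $a$ matchings of size $b$ have a rainbow matching of size $c$. The same statement for bipartite graphs is written $(a,b)\to^P c$.

The main problem of the area is the following. It was posed for bipartite graphs in \cite{ab}, and is stated for all graphs in \cite{abcz,abkk}.

\begin{conjecture}[Aharoni--Berger]\label{conj:ab}
$(n,n)\to n-1$.
\end{conjecture}

Its Latin square case was proved for large $n$ by Montgomery \cite{montgomery}. For matchings that may share edges, the following results are relevant to us.

\begin{enumerate}[ (F1)]
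\item $(2n-1,n)\to^P n$ \cite{drisko,ab}.
\item $(\lfloor \frac{k+2}{k+1}n\rfloor-(k+1),\,n)\to^P n-k$ \cite{bgs}.
\item $(3n-2,n)\to n$ \cite{abchs}. For $n\ge 3$ one matching fewer suffices \cite{abkk}.
\item $(n,n)\to \frac23 n-O(1)$ \cite{abcz}.
\item $(n,n)\to n-20n^{7/8}$ for large $n$ \cite{cps}.
\end{enumerate}

Results of this kind are usually obtained by enlarging a rainbow matching along a path assembled from the unused colors. To discuss such paths we need some terminology. Given a matching $M$, a path is \emph{$M$-augmenting} if its ends are two distinct vertices not covered by $M$, and its edges lie alternately outside and inside $M$.

\begin{definition}\hfill
\begin{enumerate}
\item A \emph{bundle} is a nonempty set of vertex-disjoint $M$-augmenting paths. For a family $\ch=(H_1,\dots,H_m)$ of bundles, let $\lVert\ch\rVert=\sum_i |H_i|$.
\item An $M$-augmenting path $Q$ is \emph{$q$-rainbow} for $\ch$ if every edge $e\in E(Q)\setminus M$ can be assigned an index $i$ such that $e$ lies on a path of $H_i$, with no index assigned more than $q$ times. A $1$-rainbow path is called \emph{strongly rainbow}.
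\end{enumerate}
\end{definition}

Bundles arise because the union of $M$ with a matching of size $|M|+d$ contains $d$ disjoint $M$-augmenting paths. Two sharp results about them are known. For the first see \cite{akz,abcz}. The second is from \cite{abchs}, and its extremal configurations were determined in \cite{abkk}.

\begin{theorem}\label{thm:known}
Let $M$ be a matching in a graph, and let $\ch$ be a family of bundles. There is a strongly rainbow $M$-augmenting path in each of the following cases.
\begin{enumerate}
\item The graph is bipartite and $\lVert\ch\rVert>|M|$.
\item Every bundle consists of one path, and $\lVert\ch\rVert>2|M|$.
\end{enumerate}
\end{theorem}

Aharoni, Berger, Chudnovsky and Zerbib conjectured that the restriction in (2) is unnecessary. They proved the corresponding statement for ordinary, non-alternating paths.

\begin{conjecture}[\cite{abcz}]\label{conj:paths}
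In any graph, $\lVert\ch\rVert>2|M|$ implies the existence of a strongly rainbow $M$-augmenting path.
\end{conjecture}

Our main result is the half-integral form of this conjecture, in which the required number of paths is halved and each bundle may be used twice. It says that the bipartite bound of Theorem~\ref{thm:known}(1) holds in all graphs, at the price of a second use of each bundle.

\begin{theorem}\label{thm:twice}
Let $M$ be a matching in any graph, and let $\ch$ be a family of bundles. If $\lVert\ch\rVert>|M|$, then there is a $2$-rainbow $M$-augmenting path.
\end{theorem}

The bound is sharp for bundles of every size, as we show in Section~\ref{sec:consequences}.

We prove a more general statement. Let $\co(\ch)$ be the set of bundles that appear in $\ch$ an odd number of times.

\begin{theorem}\label{thm:main}
Let $M$ be a matching in any graph, and let $\ch$ be a family of bundles. If
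\[
\lVert\ch\rVert>2|M|+\sum_{H\in\co(\ch)}\bigl(|H|-1\bigr),
\]
then there is a strongly rainbow $M$-augmenting path.
\end{theorem}

Theorem~\ref{thm:twice} follows by listing every bundle twice, and Theorem~\ref{thm:known}(2) is the case in which all bundles have size $1$. We also obtain the following.

\begin{corollary}\label{cor:mult}\hfill
\begin{enumerate}
\item Conjecture~\ref{conj:paths} holds if every bundle of size greater than $1$ appears in $\ch$ an even number of times.
\item If every member of $\ch$ of size greater than $1$ appears at least $\mu\ge2$ times, then $\lVert\ch\rVert>\frac{2\mu}{\mu-1}|M|$ implies the existence of a strongly rainbow $M$-augmenting path.
\end{enumerate}
\end{corollary}

Indeed, the sum in Theorem~\ref{thm:main} vanishes in case (1), and is at most $\lVert\ch\rVert/\mu$ in case (2).

For rainbow matchings we get a counterpart of (F2) in general graphs. It is strongest when the family consists of a few matchings, each repeated many times. This is the form of the standard extremal example for (F1), and the setting of \cite{afms}.

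\begin{theorem}\label{thm:matchings}
Let $0\le k<n$. Consider a family of $m$ matchings of size $n$ in any graph, at most $t$ of which are distinct. If
\[
m>\frac{k+3}{k+1}\,(n-k-1)+\frac{k}{k+1}\,t,
\]
then there is a rainbow matching of size $n-k$.
\end{theorem}

For $k=0$ this is the bound $3n-2$ in (F3). For $k=1$ it says that more than $2n-4+t/2$ matchings yield a rainbow matching of size $n-1$.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The proof uses Edmonds' alternating trees and blossoms \cite{edmonds}. The idea that each given path enlarges the part of the graph reached so far comes from \cite{abchs}. The proofs for ordinary paths in \cite{abcz} grow a tree from every terminal, and give a special role to vertices reached by two trees.

The difficulty with bundles is that one color must be used in many places at once, while a path through nested blossoms may visit many of these places. We avoid this by cutting a tree in two whenever a path enters it from another tree. As a result, a bundle supplies at most one edge to each tree, and only two trees have to be accounted for at any time.

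\begin{remark}
We do not prove Conjecture~\ref{conj:paths} in full. When the bundles are pairwise distinct, Theorem~\ref{thm:twice} is new, but Theorem~\ref{thm:main} gives no more than Theorem~\ref{thm:known}(2). In particular, we do not improve (F5) for arbitrary families.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Group equal members of $\ch$ in pairs, leaving over one copy of each bundle in $\co(\ch)$. We define \emph{colors} of two kinds, each equipped with a set of directed paths.
\begin{itemize}
\item A pair of copies of a bundle $H$ is a \emph{double color}. Its directed paths are the $2|H|$ orientations of the paths of $H$.
\item A leftover bundle is a \emph{single color}. It has just one directed path, an arbitrary orientation of one of its paths.
\end{itemize}
Number the colors $1,\dots,p$, and let $s_i$ be the number of directed paths of color $i$. The hypothesis of the theorem says that
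\begin{equation}\label{eq:total}
s_1+\dots+s_p>2|M|.
\end{equation}

We work in the multigraph $G$ consisting of $M$ and, for every color, a separate copy of the non-$M$ edges of its paths. Thus every edge outside $M$ has exactly one color, and the edges of $M$ have none. A set of edges is \emph{admissible} if it contains at most two edges of each double color and at most one edge of each single color.

If an admissible matching has size $|M|+1$, then its union with $M$ contains an $M$-augmenting path, and this path is strongly rainbow. We therefore assume, for contradiction, that
\begin{equation}\label{eq:none}
\text{there is no admissible matching of size } |M|+1.
\end{equation}

\subsection{Alternating trees}

A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. In particular, a single vertex is factor-critical.

\begin{definition}
An \emph{alternating tree} is a subgraph $T$ of $G$, together with a partition of $V(T)$ into single vertices, called \emph{inner}, and sets, called \emph{blossoms}, such that the following hold.
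\begin{enumerate}
\item Every blossom $B$ induces a factor-critical subgraph of $T$. The edges of $M$ in this subgraph cover all vertices of $B$ but one, called the \emph{base} of $B$.
\item Shrinking each blossom to a node, and discarding the edges inside it, turns $T$ into a rooted tree $\widehat T$. The root of $\widehat T$ is a blossom, and the children of blossoms are inner vertices. Each inner vertex has exactly one child, which is a blossom, and is joined to the base of this blossom by an edge of $M$.
\end{enumerate}
The vertices in blossoms are called \emph{outer}. The \emph{base} of $T$ is the base of its root blossom. We write $\nu(T)=(|V(T)|-1)/2$.
\end{definition}

Let $A$ be a set of inner vertices of $T$. We call the components of $T-A$ the \emph{pieces} of $T$ with respect to $A$. They are alternating trees, and their bases are the base of $T$ and the $M$-partners of the vertices of $A$.

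The first two parts of the next lemma are standard \cite{edmonds}.

\begin{lemma}\label{lem:tree}
Let $T$ be an alternating tree.
\begin{enumerate}
\item If $x$ is outer, then $T-x$ has a perfect matching.
\item If an edge $e\notin M$ joins two different blossoms of $T$, then $T+e$ is an alternating tree with the same base. All outer vertices of $T$ remain outer, and at least one inner vertex becomes outer.
\item If $U$ is a piece of $T$ with respect to $A$, then $T-V(U)$ has a perfect matching.
\item If $U,U'$ are distinct pieces of $T$ with respect to $A$, then for some $a\in A$ the graph $T-V(U)-V(U')-a$ has a perfect matching.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every inner vertex has degree $2$ in $\widehat T$. Match it along the one of its two edges that leads away from the blossom containing $x$. This covers no vertex of that blossom, and exactly one vertex of every other blossom. The matching can be completed inside the blossoms, since they are factor-critical.

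(2) The edge $e$ closes an odd cycle $C$ in $\widehat T$, which contains an inner vertex. Every inner vertex on $C$ has both its neighbors on $C$. The node of $C$ closest to the root is a blossom, and the other nodes of $C$ are paired off by edges of $M$. Let $B$ be the union of the nodes of $C$.

Given $z\in B$, use alternate edges of $C$ to match the nodes of $C$ other than the one containing $z$. In each node exactly one vertex is now covered or equal to $z$, so this matching extends to a perfect matching of $B\setminus\{z\}$. Hence $B$ is factor-critical in $T+e$. Declaring $B$ a blossom gives the required structure.

(3) Take an outer vertex $x$ of $U$, and the matching of $T-x$ constructed in (1). Every edge of $T$ leaving $U$ ends at an inner vertex, and this vertex is matched in the direction away from $U$. So the matching restricts to a perfect matching of $T-V(U)$.

(4) Choose $a\in A$ on the path of $\widehat T$ between $U$ and $U'$. The two components of $T-a$ are alternating trees. One has $U$ as a piece and the other has $U'$ as a piece. Apply (3) to both.
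\end{proof}

\subsection{Forests and completions}

\begin{definition}
A \emph{forest} is a collection $\F$ of vertex-disjoint alternating trees with the following two properties.
\begin{enumerate}
\item Every vertex not covered by $M$ is the base of a tree of $\F$.
\item If the base of a tree of $\F$ is covered by $M$, then its $M$-partner lies in no tree of $\F$. We call this partner a \emph{gate}.
\end{enumerate}
An edge of $M$ that meets no tree of $\F$ is \emph{unexplored}, and so are its two ends.
\end{definition}

Every vertex is of exactly one of four kinds: outer, inner, gate or unexplored. Give an edge of $M$ weight $0$ if it is unexplored, weight $1$ if it contains an inner vertex, and weight $2$ otherwise, that is, if it lies inside a blossom or contains a gate. Let $w(\F)$ be the total weight. Then
\begin{equation}\label{eq:weight}
w(\F)\le 2|M|.
\end{equation}

\begin{definition}
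Let $T,T'$ be distinct trees of a forest $\F$. A \emph{completion} of the pair $T,T'$ is a matching $N$ in $G$ that avoids $V(T)\cup V(T')$, contains all unexplored edges, and has size
\[
|N|=|M|-\nu(T)-\nu(T').
\]
The \emph{support} of this completion is the set $N\cup E(T)\cup E(T')$. The forest is \emph{$i$-good} if every pair of distinct trees has a completion whose support is admissible and contains no edge of color greater than $i$.
\end{definition}

We stress that the union of all the trees of a good forest need not be admissible.

\begin{lemma}\label{lem:cross}
Let $W$ be the support of a completion of $T,T'$. If an edge $e$ joins an outer vertex of $T$ to an outer vertex of $T'$, then $W\cup\{e\}$ contains a matching of size $|M|+1$.
\end{lemma}

\begin{proof}
Write $e=xx'$, with $x\in V(T)$. Take the completion, the edge $e$, and perfect matchings of $T-x$ and $T'-x'$.
\end{proof}

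\subsection{Fronts}

Fix a forest $\F$, and let
\[
P=x_0\,y_1x_1\,y_2x_2\cdots y_\ell x_\ell\,y_{\ell+1}
\]
be a directed $M$-augmenting path, so that $y_jx_j\in M$ for $1\le j\le\ell$. We call the $x_j$ the \emph{even} vertices of $P$, and the $y_j$ its \emph{odd} vertices. The edges $x_{j-1}y_j$, for $1\le j\le \ell+1$, are the \emph{steps} of $P$. The step $x_{j-1}y_j$ is \emph{idle} if $x_{j-1}$ is outer and one of the following holds:
\begin{enumerate}[ (a)]
\item $y_j$ lies in the same blossom as $x_{j-1}$;
\item $y_j$ is an inner vertex of the tree containing $x_{j-1}$;
\item $y_j$ is a gate.
\end{enumerate}

\begin{lemma}\label{lem:idle}
If the first $j$ steps of $P$ are idle, then $j\le \ell$ and $x_j$ is outer. Moreover, the bases of the blossom and of the tree containing $x_j$ both belong to $\{x_0,\dots,x_j\}$.
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=0$ holds since $x_0$ is the base of a tree. Let $j\ge1$. In each of the three cases we will see that $y_j$ is covered by $M$, and hence that $j\le\ell$.

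In case (a), the base of the blossom is one of $x_0,\dots,x_{j-1}$, so it is not $y_j$. Therefore $M$ matches $y_j$ inside this blossom, and $x_j$ has the same blossom and tree as $x_{j-1}$. In case (b), the $M$-partner $x_j$ of $y_j$ is the base of a blossom in the tree containing $x_{j-1}$. In case (c), it is the base of a tree, and so also the base of its own blossom.
\end{proof}

Since $P$ has $\ell+1$ steps, one of them is not idle. The first such step $xy$ is the \emph{front} of $P$, and its odd end $y$ is the \emph{head} of the front. By the lemma, $x$ is an outer vertex of some tree $T$, which we call the \emph{owner} of the front. Each front is of one of four types:
\begin{itemize}
\item \emph{growing}, if $y$ is unexplored;
\item \emph{shrinking}, if $y$ is an outer vertex of $T$, in a blossom other than that of $x$;
\item \emph{cutting}, if $y$ is an inner vertex of a tree other than $T$;
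\item \emph{crossing}, if $y$ is an outer vertex of a tree other than $T$.
\end{itemize}

The disjointness of the paths in a bundle is used in the following lemma.

\begin{lemma}\label{lem:distinct}
The fronts of the $s_i$ directed paths of color $i$ have distinct owners and distinct heads.
\end{lemma}

\begin{proof}
The paths of a bundle are disjoint, and reversing a path interchanges its even and odd vertices. Hence a vertex is even on at most one directed path of color $i$, and odd on at most one. The head of the front of $P$ is odd on $P$, and by Lemma~\ref{lem:idle} the base of its owner is even on $P$.
\end{proof}

\subsection{Adding one color}

\begin{lemma}\label{lem:step}
Let $1\le i\le p$. If $\F$ is an $(i-1)$-good forest, then there is an $i$-good forest $\F^*$ with $w(\F^*)\ge w(\F)+s_i$.
\end{lemma}

\begin{proof}
For distinct $T,T'\in\F$, fix a completion $N(T,T')$ whose support $W(T,T')$ is admissible and uses only colors smaller than $i$. Consider the $s_i$ fronts of color $i$, all defined with respect to $\F$. By Lemma~\ref{lem:distinct}, each tree owns at most one of them. If there is more than one front, then color $i$ is double. Consequently,
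\begin{equation}\label{eq:two}
W(T,T') \text{ remains admissible after adding the fronts owned by $T$ and $T'$.}
\end{equation}

By \eqref{eq:none}, \eqref{eq:two} and Lemma~\ref{lem:cross}, no front is crossing.

Also, the heads of two growing fronts cannot lie on the same edge of $M$. Indeed, let $xy$ and $x'y'$ be such fronts, with owners $T$ and $T'$. The heads are distinct, so $yy'$ is an unexplored edge, and it belongs to $N(T,T')$. Replace it there by $xy$ and $x'y'$, and add perfect matchings of $T-x$ and $T'-x'$. The result is a matching of size $|M|+1$, which is admissible by \eqref{eq:two}. This contradicts \eqref{eq:none}.

We construct $\F^*$ in two stages.

\medskip
\noindent{\bf Stage 1: growing and shrinking.}
For every $T\in\F$ define an alternating tree $T^+$ as follows.
\begin{itemize}
\item If $T$ owns a growing front $xy$, add to $T$ this edge and the edge $yz\in M$. Make $y$ inner, and make $\{z\}$ a blossom.
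\item If $T$ owns a shrinking front $e$, let $T^+=T+e$, as in Lemma~\ref{lem:tree}(2).
\item Otherwise let $T^+=T$.
\end{itemize}
By the preceding paragraph, the trees $T^+$ are disjoint, and they form a forest $\F^+$.

Let $N^+(T,T')$ be obtained from $N(T,T')$ by deleting the edges of $M$ that were just added to $T$ and to $T'$. These edges were unexplored, so they do belong to $N(T,T')$. It follows that $N^+(T,T')$ avoids $V(T^+)\cup V(T'^+)$ and has the size required of a completion. It contains all edges that are still unexplored, so it is a completion of $T^+,T'^+$ in $\F^+$. Its support $W^+(T,T')$ is contained in the union of $W(T,T')$ and the fronts owned by $T$ and $T'$. Thus \eqref{eq:two} gives:
\begin{equation}\label{eq:twoplus}
W^+(T,T') \text{ together with the fronts owned by $T$ and $T'$ is admissible.}
\end{equation}

\medskip
\noindent{\bf Stage 2: cutting.}
Let $A$ be the set of heads of the cutting fronts. Every vertex of $A$ is still inner in $\F^+$. To see this, let $xa$ be a cutting front, with owner $S$ and with $a\in V(T)$. If $a$ were outer in $T^+$, then by Lemma~\ref{lem:cross} the set $W^+(S,T)\cup\{xa\}$ would contain a matching of size $|M|+1$. This set is admissible by \eqref{eq:twoplus}, contrary to \eqref{eq:none}.

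Let $\F^*$ consist of the pieces into which the trees of $\F^+$ fall when $A$ is deleted. This is a forest, in which the vertices of $A$ have become gates. It has the same unexplored edges as $\F^+$.

To show that $\F^*$ is $i$-good, let $U,U'$ be two distinct trees of $\F^*$.

\medskip
\noindent{\bf Case I.} \emph{$U$ is a piece of $T^+$ and $U'$ is a piece of $T'^+$, where $T\ne T'$.}

Add to $N^+(T,T')$ perfect matchings of $T^+-V(U)$ and $T'^+-V(U')$, which exist by Lemma~\ref{lem:tree}(3). They have sizes $\nu(T^+)-\nu(U)$ and $\nu(T'^+)-\nu(U')$, so we obtain a completion of $U,U'$. Its support is contained in $W^+(T,T')$, and is therefore admissible.

\medskip
\noindent{\bf Case II.} \emph{$U$ and $U'$ are pieces of the same tree $T^+$.}

By Lemma~\ref{lem:tree}(4), there is $a\in A\cap V(T^+)$ such that $T^+-V(U)-V(U')-a$ has a perfect matching $K$. Counting vertices gives
\[
|K|=\nu(T^+)-\nu(U)-\nu(U')-1.
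\]
Let $xa$ be the cutting front with head $a$, and let $S\neq T$ be its owner. Since $S$ owns no other front, $S^+=S$. Let $L$ be a perfect matching of $S-x$. Then
\[
N^+(S,T)\cup K\cup L\cup\{xa\}
\]
is a matching that avoids $V(U)\cup V(U')$ and contains all unexplored edges. Its size is
\[
\bigl(|M|-\nu(S)-\nu(T^+)\bigr)+|K|+\nu(S)+1=|M|-\nu(U)-\nu(U'),
\]
so it is a completion of $U,U'$. Its support is contained in $W^+(S,T)\cup\{xa\}$, which is admissible by \eqref{eq:twoplus}.

\medskip
In neither case is a color greater than $i$ used. Hence $\F^*$ is $i$-good.

It remains to compare the weights. No edge of $M$ loses weight. A growing front raises the weight of the edge of $M$ containing its head from $0$ to $1$. A shrinking front raises the weight of at least one edge of $M$ in its owner from $1$ to $2$. A cutting front raises the weight of the edge of $M$ containing its head from $1$ to $2$.

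Different fronts account here for different edges of $M$. This is because the owners are distinct, the heads are distinct, no two growing fronts reach the same edge of $M$, and the vertices of $A$ remained inner in Stage~1. Therefore $w(\F^*)\ge w(\F)+s_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\F_0$ consist of the vertices not covered by $M$, each taken as a one-vertex tree. The matching $M$ is a completion of every pair, so $\F_0$ is $0$-good, and $w(\F_0)=0$. Applying Lemma~\ref{lem:step} for $i=1,\dots,p$ produces a forest of weight at least $s_1+\dots+s_p$. By \eqref{eq:total} this exceeds $2|M|$, contradicting \eqref{eq:weight}.
\end{proof}

\section{Sharpness, and the proof of Theorem~\ref{thm:matchings}}\label{sec:consequences}

\subsection{Sharpness}

We use disjoint copies of the graphs called \emph{origamistrips} in \cite{abkk}. The strip of length $\ell$ has vertices $x,y,u_1,\dots,u_\ell,v_1,\dots,v_\ell$. Its matching is $\{u_1v_1,\dots,u_\ell v_\ell\}$, and it is the union of the two augmenting paths
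\[
P=x\,u_1v_1\,u_2v_2\cdots u_\ell v_\ell\,y
\qquad\text{and}\qquad
P'=x\,v_1u_1\,v_2u_2\cdots v_\ell u_\ell\,y.
\]
These are its only augmenting paths. Indeed, suppose that an alternating path has followed $P$ from $x$ to $v_j$. One of the two non-matching edges at $v_j$ returns to a vertex already visited, so the path must continue along $P$. The same holds for $P'$. Each of $P,P'$ has $\ell+1$ non-matching edges, and none of these lies on the other path.

Given positive integers $d$ and $r$, take $d$ disjoint strips of length $2r$, and let $M$ be the union of their matchings. Let $H$ be the bundle formed by the $d$ copies of $P$, and $H'$ the bundle formed by the $d$ copies of $P'$. Let $\ch$ list each of $H,H'$ exactly $r$ times. Then
\[
\lVert\ch\rVert=2dr=|M|.
\]
An augmenting path needs $2r+1$ edges from the $r$ copies of one bundle, so it is not $2$-rainbow. Hence Theorem~\ref{thm:twice} is sharp for every bundle size $d$. Listing each bundle $2r$ times shows in the same way that Corollary~\ref{cor:mult}(1) is sharp.

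\subsection{Rainbow matchings}

\begin{proof}[Proof of Theorem~\ref{thm:matchings}]
Let $M$ be a rainbow matching of maximum size $q$, and suppose that $q\le n-k-1$. Fix $q$ members of the family that $M$ represents. Each of the other $m-q$ members $F$ satisfies $|F|\ge |M|+k+1$, so $M\cup F$ contains a bundle of size $k+1$. Choose one such bundle for each of these members, making the same choice for equal matchings.

The resulting family $\ch$ has at most $t$ distinct members, so
\[
\sum_{H\in\co(\ch)}(|H|-1)\le kt.
\]
On the other hand, the assumption on $m$ gives
\[
\lVert\ch\rVert=(k+1)(m-q)>(k+3)q+kt-(k+1)q=2|M|+kt.
\]
By Theorem~\ref{thm:main}, there is a strongly rainbow $M$-augmenting path $Q$. Then $M\triangle E(Q)$ is a rainbow matching of size $q+1$, a contradiction.
\end{proof}

The second copy of a bundle enters the proof only through \eqref{eq:two}, where it allows two trees to advance at the same time. A third copy allows only one further front to be used, so the following case of Conjecture~\ref{conj:paths} already lies beyond our argument.

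\begin{question}
Does Conjecture~\ref{conj:paths} hold for families in which every bundle appears exactly three times?
\end{question}

\end{document}
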